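\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{When Differentiation Leads to the Cosine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $f$ is a real entire function of order~1 whose zeros are real and
have a positive density, then its high derivatives, shifted and
normalized, approach the cosine. We give a short proof, using Cauchy's
formula and dominated convergence. Farmer and Rhoades stated this
result with bounded shifts. We show by an example that their statement
is false in that generality, and we prove it for all functions of
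finite type, and whenever the zeros are counted with error
$o(r/\sqrt{\log r})$. The power of the logarithm is best possible.
\end{abstract}

\maketitle

\section{Introduction}

If a real trigonometric polynomial is differentiated many times, then
its highest frequency takes over, and what remains is nearly a cosine.
Farmer and Rhoades \cite[Theorem~2.4.1]{fr} asserted the same of every
real entire function $f$ of order~1 whose zeros are real and have
density $\kappa>0$ on each half-line. Their conclusion is that
\[
A_ne^{B_nz}f^{(n)}(\kappa^{-1}z+D_n)\longrightarrow\cos(\pi z)
\]
for suitable $A_n$, $B_n$, and a bounded sequence $D_n$.
The idea of this paper is that real zeros allow $|f|$ only one peak on
a semicircle. An exact formula shows how $|f|$ falls away from the
peak, and this makes Cauchy's integral for $f^{(n)}$ easy to evaluate.

The assertion cannot be proved exactly as printed, because it is false.
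We prove the limit formula for every such $f$, and we prove that $D_n$
can be bounded under a condition which is automatic unless $f$ has
maximal type. We then give a function of maximal type for which no
bounded $D_n$ will do. The theorems are in Section~\ref{sec:results}.

The argument in \cite{fr}, which compares differentiation with
averaging, is known to have a gap; see \cite[Section~1]{ps}. Other
methods have settled particular cases. Pemantle and Subramanian
\cite{ps} treated zeros which form a Poisson process. Campbell,
O'Rourke, and Renfrew \cite{cor} treated even functions with a regularly
varying zero count, by way of Jensen polynomials and finite free
probability. Ki \cite{ki} proved an analogue for the Riemann
$\Xi$-function.

The saddle point method, which we use, is an old tool in this subject
\cite{hay,berry,be}. Shen \cite{shen} applied it in 1987 to obtain equal
spacing for a class of real functions of exponential type. Our contour,
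a circle through two conjugate saddle points, is that of \cite{ps},
which is the closest model for our proof. Saddle points also give
lattice spacing for derivatives of polynomials, in the work of Gorin
and Kleptsyn \cite{gk}, and cosine asymptotics for Appell polynomials,
in the work of Campbell and Jalowy \cite{cj}. What shortens the proof
here is Lemma~\ref{lem:peak}. It controls the whole contour at once, so
we need no asymptotic formula for $f$ or for the saddle point, and no
separate estimates near the real axis. No result from these papers is
used below.

\subsection{Which zeros matter}\label{sec:picture}
Here is an informal picture, on which the proofs do not depend.
The value $f^{(n)}(0)$ is governed by a point $w$ at which
$f(w)/w^n$ is stationary, that is, $(f'/f)(w)=n/w$. High above zeros
of density $\kappa$ we have $f'/f\approx\beta-i\pi\kappa$ with $\beta$
real. So near $w$ and $\overline w$ the function behaves like
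multiples of $e^{(\beta\mp i\pi\kappa)z}$, and together these make a
cosine.

If $\beta$ is large, then $w\approx n/(\beta-i\pi\kappa)$ lies above
the point $n/\beta$, at a height of only about $\pi\kappa n/\beta^2$.
The frequency of the cosine is then set by the zeros in a comparatively
short interval under $w$, and their density need not be $\kappa$. We can
avoid this by moving the center of the circle, or by assuming that such
intervals contain the expected number of zeros.

In Section~\ref{sec:peak} we prove the formula for $|f|$ on a circle
and state the results. In Section~\ref{sec:integral} we evaluate
Cauchy's integral. In Section~\ref{sec:proof} we choose the circle,
which finishes the proof, and then give the counterexample.

\section{A semicircle has only one peak}\label{sec:peak}

\subsection{Functions of order 1 with real zeros}
Throughout, $f$ is entire of order~1, is real on the real axis, and has
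infinitely many zeros $x_k$, all real and listed with multiplicity.
We use three classical facts \cite[Chapter~2]{boas}. The first is
Hadamard's factorization
\begin{equation}\label{eq:hadamard}
f(z)=C_0z^me^{az}\prod_{x_k\ne0}\Bigl(1-\frac z{x_k}\Bigr)e^{z/x_k},
\end{equation}
in which $C_0$ and $a$ are real. The second is that a product of this
form with $\asymp r$ zeros in $|z|\le r$ has order~1. The third is
Lindel\"of's theorem: if $f$ has finite type, that is,
$f(z)\ll e^{\tau|z|}$ for some $\tau$, then
\[
S(r)=\sum_{0<|x_k|\le r}\frac1{x_k}
\]
is bounded.

Put $L=f'/f$. We always write $w=u+iv$ with $v>0$, and
$L(w)=\beta-i\lambda$ with $\beta,\lambda$ real. By
\eqref{eq:hadamard},
\begin{equation}\label{eq:L}
\lambda=\sum_k\frac v{|w-x_k|^2},
\qquad
L'(z)=-\sum_k\frac1{(z-x_k)^2}.
\end{equation}

\subsection{The modulus on a circle}
Call a point $w$ of the upper half-plane a \emph{peak} if $wL(w)$ is
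real.

\begin{lemma}\label{lem:peak}
If $w$ is a peak and $|\zeta|=|w|$, then
\begin{equation}\label{eq:peak}
\left|\frac{f(\zeta)}{f(w)}\right|^2=\prod_k(1+t_k)e^{-t_k},
\qquad
t_k=\frac{2x_k\Re(w-\zeta)}{|w-x_k|^2}\ge-1 .
\end{equation}
In particular, there is at most one peak of any given modulus.
\end{lemma}

\begin{proof}
Let $\xi=\Re(w-\zeta)$. Since $|\zeta|=|w|$, we have
$|\zeta-x_k|^2=(1+t_k)|w-x_k|^2$. So \eqref{eq:hadamard} gives
\[
\left|\frac{f(\zeta)}{f(w)}\right|^2
=e^{-2a\xi}\prod_{x_k\ne0}(1+t_k)e^{-2\xi/x_k}.
\]
This is \eqref{eq:peak}, because
\[
a+\sum_{x_k\ne0}\Bigl(\frac1{x_k}-\frac{x_k}{|w-x_k|^2}\Bigr)
=\frac{\Im(wL(w))}v=0 .
\]
As $(1+t)e^{-t}<1$ for $t\ne0$, a peak is the strict maximum of $|f|$
on its upper semicircle, and so is unique.
\end{proof}

For a related uniqueness statement about polynomials, see
\cite[Lemma~2.13]{gk}.

\subsection{Behavior of high derivatives}\label{sec:results}
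Let $n_+(r)$ and $n_-(r)$ count the zeros in $(0,r]$ and $[-r,0)$.
Let $N$ be the function with $N(0)=0$ for which $N(y)-N(x)$ counts the
zeros in $(x,y]$. The short intervals of Section~\ref{sec:picture} have
length about
\[
h(r)=\frac r{1+|S(r)|}.
\]

\begin{theorem}\label{thm:main}
Let $f$ be a real entire function of order~1 with only real zeros, and
suppose $n_+(r)\sim n_-(r)\sim\kappa r$ with $\kappa>0$.

\textup{(a)} There are real sequences $(A_n)$, $(B_n)$, $(D_n)$ such that
\begin{equation}\label{eq:cos}
\lim_{n\to\infty}A_ne^{B_nz}f^{(n)}(\kappa^{-1}z+D_n)=\cos(\pi z)
\end{equation}
uniformly on compact subsets of $\C$.

\textup{(b)} One can take $|D_n|\le\kappa^{-1}$ if $f$ has finite type,
or if $n_\pm(r)=\kappa r+o(r/\sqrt{\log r})$, or more generally if
\begin{equation}\label{eq:short}
N(y)-N(x)=\kappa(y-x)+o\bigl(|y-x|+h(r)\bigr)
\end{equation}
as $r\to\infty$, uniformly for $|x|,|y|\le2r$.
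\end{theorem}

The proof is in Section~\ref{sec:proof}. By Hurwitz's theorem,
\eqref{eq:cos} implies that the gaps between the zeros of $f^{(n)}$
within any fixed distance of $D_n$ tend to $\kappa^{-1}$.

Let us check that \eqref{eq:short} contains the other two cases.
If $f$ has finite type then $h(r)\asymp r$, so \eqref{eq:short} follows
from $N(x)\sim\kappa x$. If
$n_\pm(r)=\kappa r+o(r/\sqrt{\log r})$, then partial summation gives
$S(r)\ll\sqrt{\log r}$, so $h(r)\gg r/\sqrt{\log r}$ and
\eqref{eq:short} follows again.

For example, (b) applies whenever $f$ is even or odd, for then $S=0$.
It also applies almost surely when the zeros form a Poisson process of
intensity~1, for then $n_\pm(r)=r+O(r^{2/3})$.

Some condition is needed in (b), and the square root cannot be replaced
by a smaller power.

\begin{theorem}\label{thm:example}
Fix $0<\alpha<\frac12$, let
$E_j=\{k\in\Z:|k-4^j|\le\frac12\,4^jj^{-\alpha}\}$, and put
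\[
f(z)=\sin(\pi z)\prod_{j\ge1}\,\prod_{k\in E_j}
\Bigl(1-\frac zk\Bigr)e^{z/k}.
\]
Then $f$ is a real entire function of order~1 with only real zeros, and
$n_\pm(r)=r+O(r/\log^\alpha r)$, so that $\kappa=1$. But \eqref{eq:cos}
fails for every choice of $(A_n)$, $(B_n)$, and bounded $(D_n)$.
\end{theorem}

This is proved in Section~\ref{sec:example}.

\section{Integrating across the peak}\label{sec:integral}

In this section $w=u+iv$ runs through a sequence, whose index we omit.
All limits are taken along that sequence.

\subsection{The density seen from a point}
Put
\[
M(t)=\frac{N(u+vt)-N(u)}v .
\]
We say that $w$ \emph{sees density} $\rho$ if $v\to\infty$,
if $M(t)\to\rho t$ for each real $t$, and if $M(t)\ll1+|t|$ uniformly.

\begin{lemma}\label{lem:density}
If $w$ sees density $\rho$, then $\lambda\to\pi\rho$, and
$vL'(\zeta)\to0$ uniformly for $|\zeta-w|\le v/2$.
\end{lemma}

\begin{proof}
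Write $\zeta=u+v\omega$, so that $|t-\omega|\ge\frac12|t-i|$ for real
$t$. Integration by parts in \eqref{eq:L} gives
\[
\lambda=\int_{-\infty}^\infty\frac{2tM(t)}{(1+t^2)^2}\,dt,
\qquad
vL'(\zeta)=-2\int_{-\infty}^\infty\frac{M(t)}{(t-\omega)^3}\,dt .
\]
With $\rho t$ in place of $M(t)$, these equal $\pi\rho$ and $0$. Both
errors are $\ll\int|M(t)-\rho t|\,|t-i|^{-3}\,dt$, which tends to $0$ by
dominated convergence.
\end{proof}

\subsection{The density determines the cosine}
Both theorems come from the following.

\begin{proposition}\label{prop:cos}
Suppose $w$ sees density $\rho>0$. For each $w$, suppose given a real
number $c$ such that $\nu=(w-c)L(w)$ is real, and an integer $n$ with
$|n-\nu|\le1$. Then $n\to\infty$, and there are real $A$, $B$, $D$,
depending on $w$, with $|D-c|\le\rho^{-1}$ and
\[
Ae^{Bz}f^{(n)}(\rho^{-1}z+D)\longrightarrow\cos(\pi z)
\]
uniformly on compact subsets of $\C$.
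\end{proposition}

\begin{proof}
For each $w$ we move the origin to $c$. This does not change $v$, $M$,
or the value of $L$ at $w$, so we may take $c=0$. Then
$w=re^{i\theta_0}$ is a peak. The imaginary part of $L(w)=\nu/w$ gives
\begin{equation}\label{eq:nu}
\nu=\lambda r^2/v\ge\lambda r,
\end{equation}
so $n\to\infty$ by Lemma~\ref{lem:density}.

Fix $X$ and let $|z|\le X$. Since $f$ is real, Cauchy's formula on the
circle $\zeta=re^{i\theta}$ reads
\[
f^{(n)}(z)=\frac{n!}{2\pi}\Bigl(I(z)+\overline{I(\overline z)}\Bigr),
\qquad
I(z)=\int_0^\pi\frac{f(\zeta)}{\zeta^n}
\Bigl(1-\frac z\zeta\Bigr)^{-n-1}d\theta .
\]
Substitute $\theta=\theta_0+s\sqrt v/r$, so that
$|\zeta-w|\le|s|\sqrt v$. Then
\begin{equation}\label{eq:I}
I(z)=\frac{\sqrt v}r\,\frac{f(w)}{w^n}\,e^{zL(w)}\int P(s)Q(s)\,ds,
\end{equation}
where
\[
P(s)=\frac{f(\zeta)\zeta^{-n}}{f(w)w^{-n}},
\qquad
Q(s)=\Bigl(1-\frac z\zeta\Bigr)^{-n-1}e^{-\nu z/w}.
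\]
The range of integration contains $|s|\le\sqrt v$, because $\theta_0$
and $\pi-\theta_0$ are at least $\sin\theta_0=v/r$. We make three
estimates.

First, on the whole range, \eqref{eq:nu} gives
\begin{equation}\label{eq:Q}
\log Q(s)=\nu z\Bigl(\frac1\zeta-\frac1w\Bigr)
+O\Bigl(\frac1r+\frac\nu{r^2}\Bigr)\ll\frac{1+|s|}{\sqrt v}.
\end{equation}

Second, for bounded $s$, Lemma~\ref{lem:density} gives
$L(\zeta)=\nu/w+o(v^{-1/2})$ uniformly. Hence
\[
\frac{P'}P(s)=\frac{i\sqrt v}r\bigl(\zeta L(\zeta)-n\bigr)
=\frac{i\nu\sqrt v}r\Bigl(\frac\zeta w-1\Bigr)+o(1)
=-\lambda s+o(1),
\]
by \eqref{eq:nu}. Since $P(0)=1$, it follows that
\begin{equation}\label{eq:Plimit}
P(s)\longrightarrow e^{-\pi\rho s^2/2}.
\end{equation}

Third, we bound $|P|=|f(\zeta)/f(w)|$ on the whole range. The sine is
concave and nonnegative on $[0,\pi]$, so
\[
|\Re(w-\zeta)|=r\left|\int_{\theta_0}^\theta\sin y\,dy\right|
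\ge\frac{r\sin\theta_0}2\,|\theta-\theta_0|=\frac{v^{3/2}|s|}{2r}.
\]
Every factor in \eqref{eq:peak} is at most $1$. Keep only those with
$x_k\in(u+v,u+2v]$ if $u\ge0$, or with $x_k\in(u-2v,u-v]$ if $u<0$.
Eventually there are at least $\rho v/2$ of them. Each has
$|x_k|\ge|u|+v\ge r$ and $|w-x_k|^2\le5v^2$, and therefore
$|t_k|\ge|s|/(5\sqrt v)$. Now
\[
t-\log(1+t)=\int_0^t\frac{y\,dy}{1+y}\ge\frac{t^2}{2(1+|t|)}
\qquad(t>-1),
\]
and the right side increases with $|t|$. So, once $v\ge1$,
\begin{equation}\label{eq:Pbound}
|P(s)|^2\le\exp\Bigl(-\frac{\rho s^2}{100(1+|s|)}\Bigr).
\end{equation}

By \eqref{eq:Q} and \eqref{eq:Pbound}, eventually
$PQ\ll e^{-\rho|s|/400}$. So \eqref{eq:Q}, \eqref{eq:Plimit}, and
dominated convergence show that the integral in \eqref{eq:I} tends to
$\sqrt{2/\rho}$, uniformly for $|z|\le X$. As $L(w)=\beta-i\lambda$ and
$\lambda\to\pi\rho$, we obtain
\[
f^{(n)}(z)=He^{\beta z}\bigl(\cos(\pi\rho z-\varphi)+o(1)\bigr),
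\]
where $H>0$ and $\varphi\in(-\pi,\pi]$ are defined by
\[
He^{i\varphi}=\frac{n!}{\pi r}\sqrt{\frac{2v}\rho}\;\frac{f(w)}{w^n}.
\]
Take $D=\varphi/(\pi\rho)$, $B=-\beta/\rho$, and
$A=H^{-1}e^{-\beta D}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:example}}
\label{sec:proof}

It remains to choose $w$ and $c$. Each time, the intermediate value
theorem does this for us.

\subsection{Moving the center}
We prove Theorem~\ref{thm:main}(a). Since $N(x)\sim\kappa x$ as
$|x|\to\infty$, the points $w=iv$ see density $\kappa$ as $v\to\infty$.
The function $v|L(iv)|^2/\lambda$ is continuous for $v\ge1$, and it is
at least $v\lambda$, which tends to infinity. So it takes each large
integer value $n$ at some $v=v_n$, and $v_n\to\infty$. For this $v$ the
number $c=iv-n/L(iv)$ is real, and $(w-c)L(w)=n$.
Proposition~\ref{prop:cos} now gives \eqref{eq:cos}.\qed

\subsection{Keeping the center at the origin}
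We prove Theorem~\ref{thm:main}(b), assuming \eqref{eq:short}. Since
$N(x)\ll1+|x|$, we have $S(r)\ll\log r$, so $h=h(r)\to\infty$. For the
same reason,
\begin{equation}\label{eq:axis}
L(ir)-S(r)=a+\sum_{|x_k|\le r}\frac1{ir-x_k}
+\sum_{|x_k|>r}\frac{ir}{x_k(ir-x_k)}\ll1 .
\end{equation}

Fix $0<\delta<\frac12$, and let $\Gamma_r$ be the arc $|w|=r$,
$v\ge\delta h$. On $\Gamma_r$ we have $M(t)=\kappa t+o(1+|t|)$
uniformly as $r\to\infty$. This follows from \eqref{eq:short} when
$|vt|\le r$, and from $N(x)\sim\kappa x$ when $|vt|>r$. Thus every
sequence $w\in\Gamma_r$ with $r\to\infty$ sees density $\kappa$. By
Lemma~\ref{lem:density}, $\lambda\to\pi\kappa$ and $L'(w)=o(1/h)$
uniformly on $\Gamma_r$. Integrating along the arc from $ir$, and using
\eqref{eq:axis}, we find for large $r$ that
\[
|L(w)|\le|S(r)|+O(1)+o(r/h)\le Cr/h\qquad(w\in\Gamma_r),
\]
where $C$ does not depend on $\delta$. Choose $\delta<\kappa/C$.

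At the ends of $\Gamma_r$ we have $|u|\ge r/2$, and so
$|v\beta|\le C\delta r<\kappa r<|u\lambda|$. Hence
$\Im(wL(w))=v\beta-u\lambda$ has opposite signs at the two ends, and
$\Gamma_r$ contains a peak $w(r)$.

The peak depends continuously on $r$. Indeed, as $r\to r_0$ it stays in
a compact part of the upper half-plane, and any limit point is a peak
of modulus $r_0$, which is $w(r_0)$ by Lemma~\ref{lem:peak}. So
$w(r)L(w(r))$ is real and continuous, and it tends to $+\infty$ by
\eqref{eq:nu}. It therefore takes each large integer value $n$ at some
$r_n$, with $r_n\to\infty$. Apply Proposition~\ref{prop:cos} with
$w=w(r_n)$ and $c=0$.\qed

\subsection{A peak which sees the wrong density}\label{sec:example}
We prove Theorem~\ref{thm:example}. The block $E_j$ lies in
$[\frac12 4^j,\frac32 4^j]$ and has $\asymp4^jj^{-\alpha}$ elements.
The blocks are disjoint, so $f$ has double zeros on the blocks and
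simple zeros at the other integers. Thus
$n_\pm(r)=r+O(r/\log^\alpha r)$, and $f$ has order~1.

Let $j$ be large, $u=4^j$, and $1\le v\le u$. By \eqref{eq:L},
$\lambda$ lies between $\sum_{k\in\Z}v/(k^2+v^2)$ and twice that sum, so
$\lambda\asymp1$. To find $\beta$, take real parts in
\[
L(w)=\pi\cot(\pi w)+\sum_{\ell\ge1}\,\sum_{k\in E_\ell}
\Bigl(\frac1{w-k}+\frac1k\Bigr).
\]
The cotangent is purely imaginary, because $u$ is an integer. So is
$\sum_{k\in E_j}1/(w-k)$, because $E_j$ is symmetric about $u$. In the
earlier blocks $k\le u/2$, so their terms $1/(w-k)$ total $O(1)$. In the
later blocks $k\ge2u$, so each summand is $O(u/k^2)$, and these also
total $O(1)$. Hence, uniformly in $v$,
\[
\beta=\sum_{\ell\le j}\,\sum_{k\in E_\ell}\frac1k+O(1)
\asymp j^{1-\alpha}.
\]

It follows that $\Im(wL(w))=v\beta-u\lambda$ is negative at $v=1$ and
positive at $v=u$. So there is a peak $w_j=4^j+iv_j$, with
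\[
v_j=u\lambda/\beta\asymp4^jj^{\alpha-1}=o(4^jj^{-\alpha}).
\]
The last step is where we use $\alpha<\frac12$. Thus $v_j\to\infty$,
but $v_j$ is negligible compared with the length of $E_j$. Every
integer in $E_j$ is a double zero, so $M(t)\to2t$ for each $t$. Also
$|M(t)|\le2|t|+2$. That is, $w_j$ sees density~$2$.

Apply Proposition~\ref{prop:cos} with $c=0$ and $n_j$ an integer
nearest to $w_jL(w_j)$. By Hurwitz's theorem, for each fixed $X$ and all
large $j$, the function $f^{(n_j)}$ has $4X+O(1)$ zeros in $|z|<X$. If
\eqref{eq:cos} held with $D_n$ bounded, it would have $2X+O(1)$ zeros
there. The implied constants do not depend on $X$, so for large $X$
this is a contradiction.\qed

\end{document}
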